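\documentclass[twoside,english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\QT}{\overline{Q_T}}
\newcommand{\supp}{\operatorname{supp}}

\title{Vacuum formation and the sharp condition for classical solutions
in local first-order mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local first-order mean field games system is known to have smooth
solutions when the running cost $f$ tends to $-\infty$ at zero density. In
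one space dimension this condition can be dropped. We prove that it is
necessary in every dimension $d\geq2$. For the quadratic Hamiltonian and
any admissible $f$ with $f(0)>-\infty$, we find a smooth positive initial
density and a strictly increasing terminal cost, independent of the space
variable, for which the density vanishes on an open set of space-time and
no $C^1$ solution exists. The planning problem with smooth positive
marginals also fails to have classical solutions in general. In the
positive direction, the density is continuous in every dimension, and the
solution is classical wherever the density is positive.
\end{abstract}

\noindent\textit{\small MSC: 35Q89, 35B65, 35J70, 49Q22.}

\noindent\textit{\small Keywords: degenerate elliptic equations; vacuum;
planning problem; Hamilton--Jacobi equations; partial regularity.}

\tableofcontents

\section{Introduction}

This paper determines which running costs guarantee, in dimension
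$d\geq 2$, classical solutions to the first-order mean field games system
with a local coupling:
\begin{equation}
\tag{MFG}\label{mfg}
\begin{cases}
-u_t+H(D_xu)=f(m) & \text{in } Q_T=\T^d\times(0,T),\\
m_t-\operatorname{div}(mD_pH(D_xu))=0 & \text{in } Q_T,\\
m(\cdot,0)=m_0,\quad u(\cdot,T)=g(m(\cdot,T)) & \text{in } \T^d.
\end{cases}
\end{equation}
Here $H$ is uniformly convex, $f$ and $g$ are strictly increasing, and
$m_0$ is a positive probability density. None of $H$, $f$, $g$ depends on
$x$. We also consider the \emph{planning problem}, in which the terminal
condition is replaced by $m(\cdot,T)=m_T$.

Mean field games go back to Lasry and Lions \cite{LL} and to Huang,
Malham\'e, and Caines \cite{HMC}. For local first-order systems,
variational methods produce weak solutions \cite{Car,CG} with some Sobolev
regularity \cite{GM}; see \cite{GU} for a recent approach by monotone
operators. Classical solutions come from an observation of Lions
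\cite{Lions}: eliminating $m$ leaves a quasilinear equation for $u$ in
space-time, which is elliptic where $m>0$. Mu\~noz \cite[Thm.~1.1]{Mu1}
used it to prove that the solution is smooth in every dimension when
$f(0)=-\infty$. This was extended to non-separated Hamiltonians in
\cite{Mu2}, and the planning problem was treated in \cite{Lions,Por}.

When $f(0)$ is finite, as for $f(m)=m^\theta$, the same paper \cite{Mu1}
gives a weak solution with $u$ Lipschitz, and ends with the question of
whether this solution is more regular when $d>1$. For $d=1$ it is smooth,
as shown by Mimikos-Stamatopoulos and Mu\~noz \cite{MM}, because the
density is bounded below by its initial and terminal values \cite{GS}.
Even for compactly supported densities, the one-dimensional value function
is $C^1$ under natural assumptions \cite{CMP,Mu3}. Whether the condition
$f(0)=-\infty$ can be removed or weakened for $d>1$ is stated as an open
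problem in \cite{MM}.

We show that it cannot be weakened at all. The assumptions (M), (H), (F),
(G) and the notion of weak solution are those of \cite{Mu1}, and are
recalled in Section \ref{sec:setting}.

\begin{thm}\label{thm:iff}
Let $d\geq2$ and $H(p)=\frac12|p|^2$, and let $f$ satisfy (F). Then
\eqref{mfg} has a classical solution for every $T>0$, every $g$ satisfying
(G), and every $m_0$ satisfying (M), if and only if $f(0)=-\infty$.
\end{thm}

Sufficiency is the theorem of Mu\~noz. Necessity follows from the next
result, which shows that a vacuum forms spontaneously.

\begin{thm}\label{thm:vacuum}
Let $d\geq2$ and $H(p)=\frac12|p|^2$, and let $f$ satisfy (F) and
$f(0)>-\infty$. There is $T_0=T_0(d,f)>0$ such that, for each
$T\in(0,T_0]$, there exist $\delta\in(0,\frac12)$ and a smooth probability
density $\bar m_0$ with the following property. Let $g$ satisfy (G), and
assume that
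\begin{equation}\label{eq:g}
g(0)=0,\qquad 1-\delta\leq g(\delta)<g(3)\leq1+\delta,\qquad
0<\lambda\leq\delta\,g^{-1}(\delta).
\end{equation}
Then, for the smooth positive initial density
$m_0=(1-\lambda)\bar m_0+\lambda$:
\begin{enumerate}
\item[(i)] The density of the weak solution to \eqref{mfg} vanishes on a
non-empty open subset of $Q_T$, although $m\geq\lambda$ at $t=0$ and at
$t=T$.
\item[(ii)] No weak solution with $u\in W^{1,\infty}(Q_T)\cap C^1(Q_T)$ and
$m\in C^0(Q_T)$ satisfies the Hamilton--Jacobi equation with equality
throughout $Q_T$. In particular, there is no classical solution.
\end{enumerate}
\end{thm}

Condition \eqref{eq:g} holds for $g(m)=m^\sigma$ with $\sigma>0$ small. The
theorem thus applies to $f(m)=m^\theta$, $g(m)=m^\sigma$, for every
$\theta>0$ and all small $\sigma$. For the planning problem no terminal
cost has to be chosen.

\begin{thm}\label{thm:planning}
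Let $d$, $H$, $f$, and $T$ be as in Theorem \ref{thm:vacuum}. There exist
strictly positive probability densities $m_0,m_T\in C^\infty(\T^d)$ for
which the planning problem has no classical solution.
\end{thm}

For $f\equiv0$ the planning problem is optimal transport with quadratic
cost, where smooth positive marginals on the torus do give smooth solutions
\cite{Cor}. The singularity is therefore created by the congestion. Our
last result shows that, in the interior, vacuum is the only obstruction to
regularity.

\begin{thm}\label{thm:partial}
Let $d\geq1$ and $0<\alpha<1$. Assume (M), (H), (F), (G), and
$f(0),g(0)>-\infty$, and let $(u,m)$ be the weak solution given by Theorem
\ref{thm:Munoz}. Then $m\in C^0(Q_T)$, and in the open set $\{m>0\}$ the
pair $(u,m)$ is a classical solution of class
$C^{3,\alpha}_{\rm loc}\times C^{2,\alpha}_{\rm loc}$.
\end{thm}

For $d=1$, statements of this kind are in \cite{MM,CMP}. In higher
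dimensions, Theorem \ref{thm:partial} is a short application of a theorem
of Colombo and Figalli \cite{CF} on very degenerate elliptic equations,
which extends earlier work of Santambrogio and Vespri \cite{SV}.

The mechanism behind Theorem \ref{thm:vacuum} is as follows. We place two
small bumps of mass near each other, symmetrically about a hyperplane
$\Sigma$. Congestion makes each bump expand, with a radius that is concave
in time. Since $g$ is steep near $m=0$, a thin cloud of players peels off
each bump along tangent lines, and the two clouds meet on $\Sigma$ at time
$T$. If there were no vacuum, the players on $\Sigma$ would stay on
$\Sigma$ and move along straight lines that fill it. This would force
$u(x,T)+|x|^2/2T$ to be convex on $\Sigma$. However, the slope of this
function records where the tangent lines would have started at time $0$,
and it turns out to be larger near the bumps than far from them.

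The idea of disproving regularity through a convexity property that
survives uniform limits is taken from Loeper's counterexamples in optimal
transport \cite{Loeper}. In our setting the transport cost is not
prescribed, and has to be generated by the players themselves. The link
between smoothness and reversibility of Hamilton--Jacobi equations is
classical \cite{BCJS}, and the concavity of the free boundary was proved
for $d=1$ in \cite{CMP}. Our example is of a different nature from the
one-dimensional non-existence example in \cite{MM}, which uses a terminal
cost depending on $x$.

Section \ref{sec:setting} contains the assumptions and the results that we
quote. In Section \ref{sec:estimates} we prove Theorem \ref{thm:partial},
obtain estimates along trajectories, and introduce reversible potentials.
Section \ref{sec:vacuum} constructs the data and shows that they admit no
reversible potential. Theorems \ref{thm:iff}--\ref{thm:planning} are
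deduced in Section \ref{sec:classical}, which ends with the questions that
we leave open.

\subsection*{Notation}

Functions on $\T^d=\R^d/\Z^d$ are identified with periodic functions on
$\R^d$. We write $Du=(D_xu,u_t)$ and $q=(p,s)\in\R^{d+1}$. A classical
solution is a solution in $C^2(\QT)\times C^1(\QT)$. A \emph{curve} is an
element of $C^0([0,T];\R^d)$, and curves are compared in the uniform norm.
The time-$t$ marginal of a measure on curves is its image under
$\gamma\mapsto\gamma(t)$. The words \emph{reflection} and \emph{even} refer
to the map $x_1\mapsto-x_1$, and $\Sigma=\{x\in\R^d:x_1=0\}$.

\section{Assumptions and general setting}\label{sec:setting}

\subsection{The elliptic equation}

Let $(u,m)$ be a classical solution of the two equations in \eqref{mfg},
with $m_0>0$. The continuity equation gives $m>0$, and eliminating $m$
yields
\[
-\operatorname{Tr}(A(Du)D^2u)=0,\qquad
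A=(D_pH,-1)\otimes(D_pH,-1)+mf'(m)
\begin{pmatrix}D^2_{pp}H&0\\0&0\end{pmatrix},
\]
where $m=f^{-1}(-u_t+H(D_xu))$. This equation is uniformly elliptic, so
$u\in C^3(Q_T)$. Each component of $Du$ solves the linearized equation,
which has no zeroth-order term. Hence the convex function
$f(m)=-u_t+H(D_xu)$ of $Du$ is a subsolution, and we recover the known
bound (see \cite{GS,LS})
\begin{equation}\label{eq:max}
\max_{\QT}m=\max\{\max m_0,\ \max m(\cdot,T)\}.
\end{equation}

\subsection{Assumptions}

The following are the assumptions of \cite{Mu1} for data independent of
$x$. The constant $C_0>0$ is fixed.
\begin{enumerate}
\item[(M)] $m_0\in C^4(\T^d)$, $m_0>0$, and $\int_{\T^d}m_0=1$.
\item[(H)] $H$, $D_pH$, $D^2_{pp}H$ are of class $C^4$, and
\[
C_0^{-1}I\leq D^2_{pp}H\leq C_0I,\quad D_pH\cdot p\geq2H-C_0,\quad
|D^3_{ppp}H|\leq C_0(1+|p|)^{-1}.
\]
\item[(F)] $f:[0,\infty)\to[-\infty,\infty)$ is continuous. On $(0,\infty)$
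it is $C^4$, with $f'>0$ and $m|f''|\leq C_0f'$. Moreover,
$\liminf_{m\to\infty}mf'(m)>0$.
\item[(G)] $g:[0,\infty)\to[-\infty,\infty)$ is continuous. On $(0,\infty)$
it is $C^4$, with $g'>0$.
\end{enumerate}
When $f(0)$ is finite, we subtract $f(0)(T-t)$ from $u$ and assume from now
on that $f(0)=0$.

\subsection{Preliminary results}

Following \cite[Def.~5.1]{Mu1}, a \emph{weak solution} is a pair with
$u\in BV\cap L^\infty(Q_T)$, $D_xu\in L^2(Q_T)$,
$0\leq m\in L^\infty(Q_T)\cap C^0([0,T];H^{-1}(\T^d))$, and
$m(\cdot,T)\in L^\infty(\T^d)$, such that the continuity equation and the
inequality $-u_t+H(D_xu)\leq f(m)$ hold in distributions, the boundary
conditions hold as traces, and
\begin{equation}\label{eq:identity}
\iint_{Q_T}m\,(H-D_pH\cdot D_xu-f(m))
=\int_{\T^d}\big(m(\cdot,T)u(\cdot,T)-m_0u(\cdot,0)\big).
\end{equation}
The next statement collects Theorems 1.1, 1.2, and 5.5, Remark 3.3, and
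Lemma 5.4 of \cite{Mu1}.

\begin{thm}[Mu\~noz]\label{thm:Munoz}
Assume (M), (H), (F), and (G).
\begin{enumerate}
\item[(i)] If $f(0)=-\infty$, then \eqref{mfg} has a unique classical
solution. It belongs to $C^{3,\alpha}(\QT)\times C^{2,\alpha}(\QT)$, and
$\min m_0\leq m(\cdot,T)\leq\max m_0$.
\item[(ii)] Let $f(0),g(0)>-\infty$, and let $(u^\epsilon,m^\epsilon)$ be
the classical solution for the running cost $f^\epsilon=f+\epsilon\log$.
Then $u^\epsilon$ is bounded in $C^1(\QT)$ as $\epsilon\to0$. Along a
sequence, $u^\epsilon\to u$ uniformly, and $m^\epsilon\to m$ a.e.\ and in
$C^0([0,T];H^{-1}(\T^d))$. The limit is a weak solution, and $u$ and
$m(\cdot,T)$ are Lipschitz.
\item[(iii)] In the setting of (ii), any other weak solution $(u',m')$
satisfies $m'=m$ a.e., and $u'=u$ a.e.\ at $t=0$ and at $t=T$.
\end{enumerate}
\end{thm}

We call the pair in (ii) \emph{the} weak solution. By \eqref{eq:max},
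$m^\epsilon\leq\max m_0$ and $m\leq\max m_0$. We also use the following
special case of \cite[Thm.~1.1]{CF}.

\begin{thm}[Colombo--Figalli]\label{thm:CF}
Let $E\subset\R^n$ be a bounded, open, strictly convex set containing the
origin. Let $\mathcal F\in C^1(\R^n)$ be convex and non-negative, vanish on
$E$, and be of class $C^2$ with $D^2\mathcal F>0$ in
$\R^n\setminus\overline E$. If $u$ is a Lipschitz local minimizer of
$\int\mathcal F(Du)$ in a bounded open set, then $\mathcal H(Du)$ is
continuous there for every continuous $\mathcal H:\R^n\to\R$ that vanishes
on $\overline E$.
\end{thm}

The condition $0\in E$ can always be arranged by subtracting a linear
function from $u$.

\section{A priori estimates}\label{sec:estimates}

\subsection{Continuity of the density}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
Testing the continuity equation with the Lipschitz function $u$ and
comparing with \eqref{eq:identity} gives
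$\iint m\,(f(m)+u_t-H(D_xu))=0$. The integrand is non-negative, so
\begin{equation}\label{eq:pressure}
f(m)=\big(-u_t+H(D_xu)\big)^+\quad\text{a.e.\ in }Q_T.
\end{equation}
Fix $\Lambda>\|Du\|_\infty+|H(0)|+1$, and define
\[
\Phi(q)=-s+H(p)+\big((|q|-\Lambda)^+\big)^4,\qquad
\mathcal F(q)=\int_0^{\Phi(q)^+}f^{-1}(w)\,dw,\qquad E=\{\Phi<0\}.
\]
The set $E$ is non-empty, bounded, and convex. On a segment contained in
$\partial E$, each of the three convex terms of $\Phi$ would be affine.
This makes $p$ constant and the last term zero, and then $s$ is constant
too. So $E$ is strictly convex. Outside $\overline E$,
\[
D^2\mathcal F=(f^{-1})'(\Phi)\,D\Phi\otimes D\Phi+f^{-1}(\Phi)\,D^2\Phi>0.
\]
Indeed, $D^2\Phi>0$ if $|q|>\Lambda$, while for $|q|\leq\Lambda$ the kernel
of $D^2\Phi$ is the $s$-axis and $\Phi_s=-1$.

By \eqref{eq:pressure}, $D\mathcal F(Du)=m\,(D_pH(D_xu),-1)$. The
continuity equation therefore reads
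$\operatorname{div}_{x,t}D\mathcal F(Du)=0$, and $u$ is a local minimizer
by convexity. Theorem \ref{thm:CF}, with $\mathcal H=\Phi^+$ and
$\mathcal H=\Phi^+q_i$, shows that $f(m)$ and $f(m)Du$ are continuous. Thus
$m$ is continuous and $u$ is $C^1$ in $\{m>0\}$, where the equation is
locally uniformly elliptic. The De Giorgi and Schauder estimates \cite{GT}
give $u\in C^{3,\alpha}_{\rm loc}$ in this set, and \eqref{eq:pressure}
gives $m\in C^{2,\alpha}_{\rm loc}$.
\end{proof}

\subsection{Estimates along trajectories}

In the rest of the paper, $H(p)=\frac12|p|^2$, $f(0)=g(0)=0$, and $m_0$ is
even, with $m_0\leq3$. We set $F=f(3)$ and let $(u,m)$ be the weak
solution. For a Lipschitz curve $\gamma$ and $0\leq s<t\leq T$, let
\[
\mathcal A_s^t(\gamma)=\int_s^t
\Big(\tfrac12|\dot\gamma(\tau)|^2+f(m(\gamma(\tau),\tau))\Big)d\tau.
\]
The following Lagrangian description is of a standard type
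\cite{Car,CMS}. We prove it in the form that we need.

\begin{lem}\label{lem:lagr}
The functions $u$ and $m$ are even. There is a reflection-invariant
probability measure $\eta$ on uniformly Lipschitz curves starting in
$[-\frac12,\frac12]^d$, whose time-$t$ marginal, projected to $\T^d$, is
$m(\cdot,t)$ for every $t$, and such that $v=u$ has the following
properties.
\begin{enumerate}
\item[(A1)] $v(x,s)-v(y,t)\leq\dfrac{|x-y|^2}{2(t-s)}+F(t-s)$ for all
$x,y\in\R^d$ and $s<t$.
\item[(A2)] Let $\eta'$ be a finite measure on Lipschitz curves whose
time-$t$ marginal is absolutely continuous for a.e.\ $t$. Then, for
$\eta'$-a.e.\ $\gamma$ and all $s<t$,
\[
v(\gamma(s),s)-v(\gamma(t),t)\leq\mathcal A_s^t(\gamma).
\]
\item[(A3)] For $\eta$-a.e.\ $\gamma$, equality holds in (A2) for all
$s<t$.
\end{enumerate}
\end{lem}

\begin{proof}
By uniqueness, $u^\epsilon$ and $m^\epsilon$ are even. Along any Lipschitz
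curve,
\begin{equation}\label{eq:along}
-\frac{d}{dt}u^\epsilon(\gamma(t),t)
=\tfrac12|\dot\gamma|^2+f^\epsilon(m^\epsilon)
-\tfrac12|\dot\gamma+D_xu^\epsilon|^2 .
\end{equation}
Since $f^\epsilon(m^\epsilon)\leq f(m^\epsilon)+\epsilon\log3$ and
$m^\epsilon\leq 3$, integration along a segment gives (A1). In the setting
of (A2), Fubini's theorem shows that, for $\eta'$-a.e.\ $\gamma$,
$m^\epsilon(\gamma(t),t)\to m(\gamma(t),t)$ for a.e.\ $t$. So (A2) follows
by dominated convergence.

Let $\eta^\epsilon$ be the law of the solution to
$\dot\gamma=-D_xu^\epsilon(\gamma,t)$, with $\gamma(0)$ distributed in the
cube according to $m_0$. These curves are uniformly Lipschitz, so
$\eta^\epsilon$ has a weak subsequential limit $\eta$, which has the stated
symmetry and marginals. By \eqref{eq:along},
\[
\int\big(u^\epsilon(\gamma(0),0)-u^\epsilon(\gamma(T),T)\big)d\eta^\epsilon
=\int\!\!\int_0^T\tfrac12|\dot\gamma|^2dt\,d\eta^\epsilon
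+\iint_{Q_T}m^\epsilon f^\epsilon(m^\epsilon).
\]
Lower semicontinuity of the kinetic energy yields
\[
\int\big(u(\gamma(0),0)-u(\gamma(T),T)\big)d\eta
\geq\int\mathcal A_0^T(\gamma)\,d\eta .
\]
Together with (A2), this gives equality on $[0,T]$ for $\eta$-a.e.\ curve,
and hence equality on every subinterval.
\end{proof}

\subsection{Reversible potentials}

\begin{defn}
A curve $\gamma$ is a \emph{ray} of $v\in C^0(\QT)$ if
\[
v(\gamma(s),s)-v(\gamma(t),t)\geq\frac{|\gamma(t)-\gamma(s)|^2}{2(t-s)}
\quad\text{for all }s<t.
\]
The function $v$ is \emph{reversible} if every point of $\R^d\times[0,T]$
lies on the graph of a ray. A \emph{reversible potential} for $(u,m,\eta)$
is an even, reversible function $v$ that satisfies (A1)--(A3) and
$v(\cdot,T)=u(\cdot,T)$.
\end{defn}

Rays satisfy $|\gamma(t)-\gamma(s)|^2\leq2(t-s)\operatorname{osc}v$. Both
the ray property and reversibility are therefore preserved under uniform
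limits. Since $f\geq0$, (A3) implies that every curve in $\supp\eta$ is a
ray. For $s<\tau<t$, one has
\[
\frac{|z-x|^2}{\tau-s}+\frac{|y-z|^2}{t-\tau}\geq\frac{|y-x|^2}{t-s},
\]
with equality only if $(z,\tau)$ is on the segment from $(x,s)$ to $(y,t)$.
This has two consequences. First, if two rays meet at some time, the curve
that follows one before this time and the other afterwards is a ray.
Second, for any ray $\gamma$,
\begin{equation}\label{eq:affine}
v(\gamma(s),s)-v(\gamma(t),t)\leq\frac{|\gamma(t)-\gamma(s)|^2}{2(t-s)}
\quad\Longrightarrow\quad\gamma\text{ is affine on }[s,t].
\end{equation}

Reversibility provides compactness, through an elementary case of the
H\"older estimates for Hamilton--Jacobi equations with bounded right-hand
side \cite{CarH}.

\begin{lem}\label{lem:holder}
If $v$ is reversible and satisfies (A1), then its oscillation and its
$C^{0,1/3}(\QT)$ seminorm are bounded by a constant $C=C(d,T,F)$.
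\end{lem}

\begin{proof}
As $v$ is non-increasing along rays, its maximum is attained at $t=0$ and
its minimum at $t=T$. By (A1) and periodicity,
$\operatorname{osc}v\leq d/(2T)+FT$. Let $\gamma$ be a ray through $(x,t)$,
let $h=|x-x'|$, and suppose that $\tau=h^{2/3}\leq T/2$. If $t+\tau\leq T$,
take $y=\gamma(t+\tau)$. Then $|x-y|\leq C\sqrt\tau$, and
\[
v(x',t)-v(x,t)\leq\frac{|x'-y|^2-|x-y|^2}{2\tau}+F\tau\leq Ch^{2/3}.
\]
Otherwise, $y=\gamma(t-\tau)$ gives the same bound for $v(x,t)-v(x',t)$.
Exchanging $x$ and $x'$, we obtain $|v(x,t)-v(x',t)|\leq Ch^{2/3}$ in both
cases. Finally, for any $\tau\in(0,T-t]$,
\[
-F\tau\leq v(x,t+\tau)-v(x,t)
\leq v(x,t+\tau)-v(\gamma(t+\tau),t+\tau)\leq C\tau^{1/3}.\qedhere
\]
\end{proof}

\section{Formation of vacuum}\label{sec:vacuum}

\subsection{The data and the limiting problem}

Let $d\geq2$ and $\xi_0=8^{-d}/2$. Choose $N$, then $\xi\in(0,1)$, and then
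$\kappa\in(0,\frac1{8N}]$, such that
\begin{equation}\label{eq:constants}
Nf(\xi_0)>128+4F,\qquad
\tfrac12\xi^2+F\xi+f(\xi)+2F\kappa^d\xi^{-2d-1}\leq\frac1{128N^2}.
\end{equation}
Note that $N>4$. Set $T_0=\kappa^2/(2F+4)^2$, fix $T\leq T_0$, and let
\[
r=\kappa T,\qquad\rho=\frac T{2N},\qquad a=\rho e_1 .
\]
Thus $4r\leq\rho$, $Nr\leq T$, $(F+1)T\leq\frac12$, and
$2\sqrt T\leq\frac1{64}$.

Let $\varphi$ be smooth and radial, with $0\leq\varphi\leq1$, $\varphi=1$
on $B_{1/2}$, and $\{\varphi>0\}=B_1$. Let $\vartheta:\R\to[0,3]$ be
smooth, even, $1$-periodic, of mean one, and zero on $[-\frac14,\frac14]$.
In the cube $[-\frac12,\frac12]^d$, define
\[
\varphi_\pm(x)=\varphi\Big(\frac{x\mp a}r\Big),\qquad M=\int\varphi_+,\qquad
\varphi_0(x)=(1-2M)\vartheta(x_1),\qquad
\bar m_0=\varphi_++\varphi_-+\varphi_0 .
\]
Then $\bar m_0$ is a smooth, even probability density, bounded by $3$. The
only role of $\varphi_0$ is to make the total mass equal to one.

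\begin{prop}\label{prop:main}
There is $\delta\in(0,\frac12)$ such that, whenever $g$ satisfies (G) and
\eqref{eq:g} holds, the weak solution with
$m_0=(1-\lambda)\bar m_0+\lambda$ admits no reversible potential.
\end{prop}

The proof occupies the rest of this section and is by contradiction.
Suppose that there are $\delta_n\to0$ and $(g_n,\lambda_n)$ as in
\eqref{eq:g}, such that the corresponding $(u_n,m_n,\eta_n)$ have
reversible potentials $v_n$. Note that $\lambda_n\leq\delta_n^2$. By
reversibility and (A1),
\[
0\leq v_n\leq1+\delta_n+F(T-t)\leq2 .
\]
In particular, all rays satisfy $|\gamma(t)-\gamma(s)|\leq2\sqrt{t-s}$, and
have diameter at most $\frac1{64}$. Considering separately the sets where
$m_n(\cdot,T)\geq\delta_n$ and $m_n(\cdot,T)<\delta_n$, we find
\begin{equation}\label{eq:terminal}
\int|v_n(\gamma(T),T)-1|\,d\eta_n
=\int_{\T^d}|g_n(m_n(\cdot,T))-1|\,m_n(\cdot,T)\leq2\delta_n .
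\end{equation}

For $i\in\{+,-,0\}$, let $\eta_n^i$ be the measure with density
$(1-\lambda_n)\varphi_i(\gamma(0))/m_n(\gamma(0),0)$ with respect to
$\eta_n$. Its initial marginal is $(1-\lambda_n)\varphi_i$, and
$\eta_n-\sum_i\eta_n^i$ is a non-negative measure of mass $\lambda_n$. By
Lemma \ref{lem:holder} and compactness, along a subsequence,
\[
v_n\to v\text{ uniformly},\qquad\eta_n^i\rightharpoonup\eta^i .
\]
The limit $v$ is even and reversible, and satisfies (A1) and
$0\leq v\leq1+F(T-t)$. From now on, rays are rays of $v$. Define the closed
sets
\[
K_i=\{(\gamma(t),t):\gamma\in\supp\eta^i,\ 0\leq t\leq T\},\qquad
K=(K_+\cup K_-\cup K_0)+(\Z^d\times\{0\}).
\]
Then $K_-$ is the reflection of $K_+$, and $m_n\to0$ in $L^1$ on compact
sets disjoint from $K$. Every $\gamma\in\supp\eta^i$ is a ray, and
$v(\gamma(T),T)=1$ by \eqref{eq:terminal}. Hence $v\geq1$ on $K$. Because
rays are short, the translates of $K_0$ do not meet $\{|x_1|\leq\frac18\}$,
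and $K$ coincides with $K_+\cup K_-$ in $B_{1/8}\times[0,T]$.

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item[(i)] If $s<t$ and the open segment from $(x,s)$ to $(y,t)$ avoids
$K$, then
\[
v(x,s)-v(y,t)\leq\frac{|x-y|^2}{2(t-s)} .
\]
In particular, a ray is affine on any time interval during which it avoids
$K$.
\item[(ii)] If $v(y,T)>0$, there is a ray with $\gamma(T)=y$ and
$\gamma(0)\in\supp\bar m_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By continuity, we may assume that the closed segment avoids $K$. Apply
(A2) to its translates by vectors in a small ball, and average. In a
neighborhood of the segment, $m_n\to0$ in $L^1$ and $m_n\leq3$, so
$f(m_n)\to0$ in $L^1$. Let $n\to\infty$ and then shrink the ball. The last
assertion follows from \eqref{eq:affine} on short intervals.

(ii) Let $B$ be a small ball centered at $y$. For large $n$ we have
$v_n(\cdot,T)\geq\delta_n$ in $B$, so
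$m_n(\cdot,T)\geq g_n^{-1}(\delta_n)\geq\lambda_n/\delta_n$ there. The
terminal mass of $B$ thus exceeds $\lambda_n$ for large $n$, and some curve
in the support of one of the $\eta_n^i$ ends in $B+\Z^d$. Translate it by
an integer vector, let $n\to\infty$, and shrink $B$.
\end{proof}

\subsection{The shape of the bumps}

Define the continuous function
\[
R(t)=\max\{|\gamma(t)-a|:\gamma\in\supp\eta^+\},\qquad R(0)=r.
\]
Let $\mu_n(\cdot,t)\leq m_n(\cdot,t)$ be the density on $\R^d$ of the
time-$t$ marginal of $\eta_n^+$. We show that the bumps stay apart, remain
radial, and expand quickly.

\begin{lem}\label{lem:confine}
$R\leq\rho/2$ on $[0,T]$. In particular, $K$ does not meet
$\Sigma\times[0,T]$.
\end{lem}

\begin{proof}
Let $x\in\overline{B_r(a)}$. Averaging (A2) over the lines $x+tw$, with
$w\in B_\xi$, gives
\[
v_n(x,0)\leq1+\delta_n+\tfrac12\xi^2T
+\int_0^T\frac1{|B_{\xi t}|}\int_{B_{\xi t}(x)}f(m_n(y,t))\,dy\,dt .
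\]
For $t\leq\xi T$ we use $f(m_n)\leq F$. For $t\geq\xi T$ we use
$f(m_n)\leq f(\xi)+Fm_n/\xi$. The curves of $\eta_n^0$ do not reach
$B_{\xi t}(x)$, so the mass of this ball is at most $2|B_r|+\lambda_n$, and
the mean of $m_n$ on it is at most $2(\kappa/\xi^2)^d+o(1)$. By
\eqref{eq:constants},
\[
v(x,0)\leq1+\frac T{128N^2}.
\]
If $\gamma\in\supp\eta^+$, then $v(\gamma(t),t)\geq1$, and the ray
inequality gives $|\gamma(t)-\gamma(0)|\leq T/(8N)=\rho/4$. Since
$r\leq\rho/4$, the result follows.
\end{proof}

\begin{lem}\label{lem:radial}
Let $O$ be an isometry of $\R^d$ that fixes $a$. If $(x,t)\in K_+$, then
$(Ox,t)\in K_+$ and $v(Ox,t)=v(x,t)$. Moreover, for every unit vector
$\omega$, the curve $a+R(t)\omega$ is a ray whose graph lies in $K_+$.
\end{lem}

\begin{proof}
We use the Lasry--Lions monotonicity argument, written along curves. By
Lemma \ref{lem:confine}, the mass of $\mu_n$ outside
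$\Omega=B_\rho(a)\times(0,T)$ tends to zero, and $m_n-\mu_n\to0$ in
$L^1(\Omega)$. Since $\Omega$ is $O$-invariant and $0\leq\mu_n\leq m_n\leq3$,
\begin{equation}\label{eq:replace}
\iint\mu_n\big(|f(m_n)-f(\mu_n)|+|f(m_n\circ O)-f(\mu_n\circ O)|\big)\to0 .
\end{equation}
Set $w_n(\gamma,t)=v_n(O\gamma(t),t)-v_n(\gamma(t),t)$. Apply (A2) to the
image of $\eta_n^+$ under $O$, and subtract (A3). The kinetic energies
cancel, so for $\eta_n^+$-a.e.\ $\gamma$ and all $t$,
\begin{equation}\label{eq:w}
w_n(\gamma,t)\leq w_n(\gamma,T)
+\int_t^T\big(f(m_n(O\gamma(s),s))-f(m_n(\gamma(s),s))\big)ds .
\end{equation}
We have $\int w_n(\gamma,0)\,d\eta_n^+=0$, because $\varphi_+$ is radial
about $a$. Also $\int w_n(\gamma,T)^+d\eta_n^+\to0$, by
\eqref{eq:terminal} and $v_n(\cdot,T)\leq1+\delta_n$. Integrating
\eqref{eq:w} at $t=0$ and using \eqref{eq:replace}, we get
\[
\liminf_{n\to\infty}\iint\mu_n\big(f(\mu_n\circ O)-f(\mu_n)\big)\geq0 .
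\]
Adding the same inequality for $O^{-1}$, after a change of variables,
yields
\[
\iint(\mu_n\circ O-\mu_n)\big(f(\mu_n\circ O)-f(\mu_n)\big)\to0 .
\]
As $f$ is continuous and strictly increasing, and the $\mu_n$ are supported
in a fixed bounded set, $\mu_n\circ O-\mu_n\to0$ in $L^1$. The weak limit
of $\mu_n\,dx\,dt$ is therefore $O$-invariant, and so is its support $K_+$.
Returning to \eqref{eq:w}, we now see that
$\int w_n(\gamma,t)^+d\eta_n^+\to0$ for every $t$. Hence
$v(Ox,t)\leq v(x,t)$ on $K_+$, and using $O^{-1}$ gives equality.

It follows that $a+|\gamma(t)-a|\,\omega$ is a ray with graph in $K_+$ for
every $\gamma\in\supp\eta^+$. Given $s<t$, choose one such ray with radius
$R(s)$ at time $s$, and another with radius $R(t)$ at time $t$. They meet
at some time in $[s,t]$, and their concatenation is a ray through
$(a+R(s)\omega,s)$ and $(a+R(t)\omega,t)$. This is the ray inequality for
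$a+R\omega$.
\end{proof}

\begin{lem}\label{lem:expand}
There is $t_*\in[0,Nr]$ with $R(t_*)\geq4r$.
\end{lem}

\begin{proof}
Suppose that $R<4r$ on $[0,Nr]$, and let $z=a+4re_2$. The segment
$\{z\}\times[0,Nr]$ avoids $K$, so $v(z,r)\leq v(z,(N-1)r)$ by Lemma
\ref{lem:limit}. Using (A1) on $[0,r]$ and on $[(N-1)r,Nr]$, we obtain
\[
v(x,0)-v(x',Nr)\leq(64+2F)r\qquad\text{for all }x,x'\in B_{4r}(a).
\]
On the other hand, $\mu f(\mu)\geq f(\xi_0)(\mu-\xi_0)$ for all $\mu\geq0$,
and $\xi_0|B_{4r}|=\frac12|B_{r/2}|\leq M/2$. Thus (A3) gives
\begin{align*}
\int\big(v(\gamma(0),0)-v(\gamma(Nr),Nr)\big)d\eta^+
&\geq\liminf_{n\to\infty}\int_0^{Nr}\!\!\int_{B_{4r}(a)}\mu_nf(\mu_n)\\
&\geq Nr\,f(\xi_0)\,\frac M2 .
\end{align*}
Since $\eta^+$ has mass $M$, these bounds imply $Nf(\xi_0)\leq128+4F$,
contrary to \eqref{eq:constants}.
\end{proof}

\subsection{The terminal value on the plane of symmetry}

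The contradiction will come from the function
\[
\psi(z)=v(ze_2,T)+\frac{z^2}{2T},\qquad z\in\R .
\]

\begin{lem}\label{lem:convex}
The function $\psi$ is convex.
\end{lem}

\begin{proof}
Let $\gamma$ be a ray with $\gamma(t)\in\Sigma$ for some $t\in(0,T)$. The
curve that follows $\gamma$ up to time $t$ and its reflection afterwards is
also a ray. By Lemmas \ref{lem:limit} and \ref{lem:confine}, both curves
are affine near $t$, so $\gamma$ lies in $\Sigma$ near $t$. The set of such
times is open and closed in $(0,T)$, and hence $\gamma$ lies entirely in
$\Sigma$.

Given $y\in\Sigma$, take rays through $(y,t)$ and let $t\to T$. We obtain a
ray that ends at $y$ and starts at some $x\in\Sigma$. By Lemma
\ref{lem:limit}(i),
\[
v(y',T)\geq v(x,0)-\frac{|y'-x|^2}{2T}\qquad\text{for all }y'\in\Sigma,
\]
and equality holds at $y'=y$ by the ray inequality. So
$v(\cdot,T)+|\cdot|^2/2T$, restricted to $\Sigma$, has a supporting affine
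function at every point.
\end{proof}

\begin{lem}\label{lem:slope}
Let $z_0=\sqrt3\,\rho$. Then
\[
\psi(z)\geq1-(F+1)T+2\kappa(z-z_0)\qquad\text{for all }z\geq z_0 .
\]
\end{lem}

\begin{proof}
Set $y=z_0e_2$ and $\omega=(y-a)/(2\rho)$. Then $|y\mp a|=2\rho$,
$|\omega|=1$, and $\omega_2=\sqrt3/2$. Since $v(a,0)\geq1$, (A1) gives
\begin{equation}\label{eq:lower}
\psi(z_0)\geq v(y,T)\geq1-(F+1)T>0 .
\end{equation}
The segment $[a,y]$ lies in $\{x_1\geq0\}$, so Lemma \ref{lem:confine}
shows that
\begin{equation}\label{eq:free}
(a+c\,\omega,t)\notin K\qquad\text{whenever }R(t)<c\leq2\rho .
\end{equation}

\textbf{Step 1.} We construct a radial ray ending at $y$. By
\eqref{eq:lower} and Lemma \ref{lem:limit}(ii), some ray $\gamma$ ends at
$y$ and starts in $\supp\bar m_0$. It stays in $B_{1/8}$, so it starts in
$\overline{B_r(a)}\cup\overline{B_r(-a)}$. Let $s<T$ be the last time at
which $\min_\pm|\gamma(s)\mp a|\leq R(s)$. After a reflection, we may
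assume that $|\gamma(s)-a|=R(s)$. On $(s,T]$ the ray avoids $K$, so it is
affine on $[s,T]$.

Let $\ell(t)=b+Vt$ be the affine function with $\ell(s)=R(s)$ and
$\ell(T)=2\rho$. Since $|\gamma-a|$ is convex on $[s,T]$, we have
$\ell\geq|\gamma-a|>R$ on $(s,T]$. Define
\[
\beta=R\ \text{ on }[0,s],\qquad\beta=\ell\ \text{ on }[s,T],\qquad
\Gamma=a+\beta\omega .
\]
By \eqref{eq:free} and Lemma \ref{lem:limit}(i),
\begin{equation}\label{eq:calibrated}
v(\Gamma(t_1),t_1)-v(\Gamma(t_2),t_2)\leq\tfrac12V^2(t_2-t_1)
\qquad\text{for }s\leq t_1<t_2\leq T .
\end{equation}
By Lemma \ref{lem:radial}, $v(\Gamma(s),s)=v(\gamma(s),s)$, and therefore
\[
v(\Gamma(s),s)-v(y,T)\geq\frac{|y-\gamma(s)|^2}{2(T-s)}
\geq\tfrac12V^2(T-s).
\]
So equality always holds in \eqref{eq:calibrated}. Combined with Lemma
\ref{lem:radial} on $[0,s]$, this shows that $\Gamma$ is a ray.

\textbf{Step 2.} We claim that $b\geq3r$. If $\beta$ were not concave, it
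would lie strictly below its chord on some interval $(t_1,t_2)$. That chord
would be greater than $R$ and at most $2\rho$. By \eqref{eq:free}, Lemma
\ref{lem:limit}(i), and \eqref{eq:affine}, $\Gamma$ would then be affine on
$[t_1,t_2]$, which is absurd. Thus $\beta$ is concave, and
$R\leq\beta\leq\ell$ on all of $[0,T]$. In particular $b\geq r>0$, so
$V\leq2\rho/T=1/N$. Lemma \ref{lem:expand} now gives
\[
4r\leq R(t_*)\leq b+Vt_*\leq b+r .
\]

\textbf{Step 3.} Fix $t_1\in(s,T)$. For $z$ near $z_0$, the segment from
$(\Gamma(t_1),t_1)$ to $(ze_2,T)$ avoids $K$. Hence
\[
\psi(z)\geq v(\Gamma(t_1),t_1)-\frac{|ze_2-\Gamma(t_1)|^2}{2(T-t_1)}
+\frac{z^2}{2T},
\]
with equality at $z=z_0$. The derivative of the right-hand side at $z_0$ is
\[
-V\omega_2+\frac{z_0}T=\omega_2\,\frac{2\rho-VT}T
=\frac{\sqrt3}2\,\frac bT\geq\frac{3\sqrt3}2\,\kappa>2\kappa .
\]
Since $\psi$ is convex, this number is a subgradient of $\psi$ at $z_0$.
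The result follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $z_1=\sqrt T$, and note that $z_0\leq T\leq z_1$. We claim that
\[
\psi(z_1)\leq1+FT+\kappa z_1 .
\]
If $v(z_1e_2,T)=0$, then $\psi(z_1)=\frac12$ and the claim holds.
Otherwise, Lemma \ref{lem:limit}(ii) gives a ray ending at $z_1e_2$ and
starting at a point $x\in\overline{B_r(a)}\cup\overline{B_r(-a)}$. Then
$|x_2|\leq r$, and
\[
\psi(z_1)\leq v(x,0)-\frac{|z_1e_2-x|^2}{2T}+\frac{z_1^2}{2T}
\leq1+FT+\frac{rz_1}T,
\]
which is the claim. Comparing with Lemma \ref{lem:slope}, we find
\[
\kappa\sqrt T\leq(2F+1)T+2\kappa z_0\leq(2F+3)T .
\]
This contradicts $\sqrt T\leq\kappa/(2F+4)$.
\end{proof}

\section{Classical solutions}\label{sec:classical}

Throughout this section, $\delta$ is given by Proposition \ref{prop:main},
the pair $(g,\lambda)$ satisfies \eqref{eq:g}, and $(u,m,\eta)$ corresponds
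to $m_0=(1-\lambda)\bar m_0+\lambda$. In each proof we show that the
failure of the conclusion would produce a reversible potential.

\begin{proof}[Proof of Theorem \ref{thm:vacuum}]
(i) The bound $m(\cdot,T)\geq\lambda$ comes from Theorem \ref{thm:Munoz}.
The union of the graphs of the curves in $\supp\eta$ and their integer
translates is a closed set that carries $m$. If $m$ did not vanish on any
non-empty open set, this union would be all of $\R^d\times[0,T]$. These
curves are rays of $u$, so $u$ would be a reversible potential,
contradicting Proposition \ref{prop:main}.

(ii) Suppose that $(v,m')$ is a weak solution as in (ii). By Theorem
\ref{thm:Munoz}(iii), $m'=m$, and $v=u$ at $t=0$ and $t=T$. The identity
\eqref{eq:along} holds with $v$ and $f(m)$ in place of $u^\epsilon$ and
$f^\epsilon(m^\epsilon)$, so $v$ satisfies (A1) and (A2). Since $v=u$ at
both ends, (A3) holds for $v$ on $[0,T]$, and hence on subintervals. By
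Peano's theorem, an integral curve of the bounded continuous field $-D_xv$
passes through each point of $Q_T$, and by \eqref{eq:along} it is a ray of
$v$. Taking limits of such rays covers the points with $t=0$ or $t=T$, so
$v$ is reversible. The same identity gives
\[
v(x,t)=\min_{\gamma(t)=x}\big(\mathcal A_t^T(\gamma)+u(\gamma(T),T)\big),
\]
so $v$ is even. Thus $v$ is a reversible potential, which is again a
contradiction. Finally, a classical solution would be a weak solution of
the excluded kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If $f(0)=-\infty$, apply Theorem \ref{thm:Munoz}(i). If $f(0)>-\infty$,
apply Theorem \ref{thm:vacuum} with $g(m)=m^\sigma$ and $\sigma>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planning}]
Let $m_T^k$ be mollifications of $m(\cdot,T)$ by even kernels. They are
smooth, even probability densities with values in $[\lambda,3]$, and they
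converge uniformly to $m(\cdot,T)$. Suppose that the planning problem with
data $(m_0,m_T^k)$ has a classical solution $(u^k,m^k)$ for every $k$.

By \eqref{eq:max}, $m^k\leq3$. By the Lasry--Lions argument, $u^k$ is
unique up to a constant, so it is even. As in the proof of Theorem
\ref{thm:vacuum}(ii), $u^k$ is reversible and satisfies (A1). By Lemma
\ref{lem:holder}, after adding constants and passing to a subsequence,
$u^k$ converges uniformly to an even, reversible function $v$ that
satisfies (A1).

Set $w^k=u^k-u$ and $w=v-u$. Testing both continuity equations with $w^k$
and using \eqref{eq:pressure}, we obtain
\begin{align}
\int_{\T^d}\big(w^k(\cdot,T)m_T^k-w^k(\cdot,0)m_0\big)
&\leq\iint_{Q_T}m^k\big(f(m)-f(m^k)-\tfrac12|D_xw^k|^2\big),\notag\\
\int_{\T^d}\big(w^k(\cdot,T)m(\cdot,T)-w^k(\cdot,0)m_0\big)
&=\iint_{Q_T}m\,\big(f(m)-f(m^k)+\tfrac12|D_xw^k|^2\big).\label{eq:LL}
\end{align}
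The left-hand sides differ by $o(1)$. Subtracting, we get
\[
\iint_{Q_T}\Big((m^k-m)\big(f(m^k)-f(m)\big)
+\tfrac12(m^k+m)|D_xw^k|^2\Big)\to0 .
\]
Along a further subsequence, $m^k\to m$ a.e., so $v$ satisfies (A2), by the
proof of Lemma \ref{lem:lagr}. Hence $w$ is non-decreasing along
$\eta$-a.e.\ curve. The right-hand side of \eqref{eq:LL} tends to zero, so
$w$ is in fact constant along $\eta$-a.e.\ curve. Thus $v$ satisfies (A3).

It remains to show that $w(\cdot,T)$ is constant. The set $\{m>0\}$ is open
by Theorem \ref{thm:partial}. In it, $D_xw^k\to0$ in $L^2_{\rm loc}$, and
the Hamilton--Jacobi equations give $w^k_t\to0$ in $L^1_{\rm loc}$. So $w$
is constant on each of its countably many components. Since $\eta$-a.e.\
curve meets $\{m>0\}$ and $m(\cdot,T)>0$, the function $w(\cdot,T)$ takes
its values in a countable set almost everywhere.

This function is also Lipschitz. Indeed, every $y$ is the endpoint of an
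integer translate $\gamma$ of a curve in $\supp\eta$, and these curves are
uniformly Lipschitz rays of $v$. For $h=|y'-y|\leq T$, (A1) gives
\[
v(y',T)\geq v(\gamma(T-h),T-h)-Ch\geq v(y,T)-Ch .
\]
The gradient of a Lipschitz function vanishes a.e.\ on each level set, so
$w(\cdot,T)$ equals a constant $c$. Then $v-c$ is a reversible potential,
contradicting Proposition \ref{prop:main}. Therefore, for some $k$, the
planning problem with data $(m_0,m_T^k)$ has no classical solution.
\end{proof}

\begin{rem}
If $(u,m)$ solves \eqref{mfg} with $H(p)=\frac12|p|^2$, then
$(c^{-1}u(x,t/c),m(x,t/c))$ solves it with horizon $cT$, running cost
$c^{-2}f$, and terminal cost $c^{-1}g$. Hence counterexamples exist for
every horizon, after multiplying $f$ and $g$ by suitable constants.
\end{rem}

We close with what is not proved here. For a fixed $f$, the construction
needs a short horizon, so that the bulk of the mass does not reach the two
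bumps. For \eqref{mfg}, it also needs a terminal cost that is steep near
zero density. We do not know whether a vacuum can form for every pair
$(T,g)$, for instance when $g=f$ or when $T$ is large. The symmetries of
the quadratic Hamiltonian are used in Lemmas \ref{lem:radial} and
\ref{lem:convex}, and the necessity part of Theorem \ref{thm:iff} remains
open for a general $H$ satisfying (H).

\begin{thebibliography}{99}

\bibitem{BCJS} E.N. Barron, P. Cannarsa, R. Jensen, C. Sinestrari,
Regularity of Hamilton--Jacobi equations when forward is backward, Indiana
Univ. Math. J. 48 (1999) 385--409.

\bibitem{CarH} P. Cardaliaguet, A note on the regularity of solutions of
Hamilton--Jacobi equations with superlinear growth in the gradient
variable, ESAIM Control Optim. Calc. Var. 15 (2009) 367--376.

\bibitem{Car} P. Cardaliaguet, Weak solutions for first order mean field
games with local coupling, in Analysis and geometry in control theory and
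its applications, Springer INdAM Ser. 11 (2015) 111--158.

\bibitem{CG} P. Cardaliaguet, P.J. Graber, Mean field games systems of
first order, ESAIM Control Optim. Calc. Var. 21 (2015) 690--722.

\bibitem{CMS} P. Cardaliaguet, A.R. M\'esz\'aros, F. Santambrogio, First
order mean field games with density constraints: pressure equals price,
SIAM J. Control Optim. 54 (2016) 2672--2709.

\bibitem{CMP} P. Cardaliaguet, S. Mu\~noz, A. Porretta, Free boundary
regularity and support propagation in mean field games and optimal
transport, J. Math. Pures Appl. 190 (2024), arXiv:2308.00314.

\bibitem{CF} M. Colombo, A. Figalli, Regularity results for very degenerate
elliptic equations, J. Math. Pures Appl. 101 (2014) 94--117.

\bibitem{Cor} D. Cordero-Erausquin, Sur le transport de mesures
p\'eriodiques, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999) 199--202.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, Elliptic partial differential
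equations of second order, Springer, Berlin, 2001.

\bibitem{GS} D.A. Gomes, T. Seneci, Displacement convexity for first-order
mean-field games, Minimax Theory Appl. 3 (2018) 261--284.

\bibitem{GU} D.A. Gomes, M. \"U\c{c}er, Existence and structure for
first-order time-dependent mean-field games with local couplings,
arXiv:2606.28378 (2026).

\bibitem{GM} P.J. Graber, A.R. M\'esz\'aros, Sobolev regularity for first
order mean field games, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 35
(2018) 1557--1576.

\bibitem{HMC} M. Huang, R.P. Malham\'e, P.E. Caines, Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash
certainty equivalence principle, Commun. Inf. Syst. 6 (2006) 221--251.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, Jpn. J. Math. 2
(2007) 229--260.

\bibitem{LS} H. Lavenant, F. Santambrogio, Optimal density evolution with
congestion: $L^\infty$ bounds via flow interchange techniques and
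applications to variational mean field games, Comm. Partial Differential
Equations 43 (2018) 1761--1802.

\bibitem{Lions} P.-L. Lions, Courses at the Coll\`ege de France,
www.college-de-france.fr.

\bibitem{Loeper} G. Loeper, On the regularity of solutions of optimal
transportation problems, Acta Math. 202 (2009) 241--283.

\bibitem{MM} N. Mimikos-Stamatopoulos, S. Mu\~noz, Regularity and long time
behavior of one-dimensional first-order mean field games and the planning
problem, SIAM J. Math. Anal. 56 (2024), arXiv:2204.06474.

\bibitem{Mu1} S. Mu\~noz, Classical and weak solutions to local first-order
mean field games through elliptic regularity, Ann. Inst. H. Poincar\'e C
Anal. Non Lin\'eaire 39 (2022) 1--39, arXiv:2006.07367.

\bibitem{Mu2} S. Mu\~noz, Classical solutions to local first-order extended
mean field games, ESAIM Control Optim. Calc. Var. 29 (2023),
arXiv:2102.13093.

\bibitem{Mu3} S. Mu\~noz, Optimal regularity at the free boundary in
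one-dimensional first-order mean field games, arXiv:2605.06871 (2026).

\bibitem{Por} A. Porretta, Regularizing effects of the entropy functional
in optimal transport and planning problems, J. Funct. Anal. 284 (2023),
arXiv:2203.04856.

\bibitem{SV} F. Santambrogio, V. Vespri, Continuity in two dimensions for a
very degenerate elliptic equation, Nonlinear Anal. 73 (2010) 3832--3841.

\end{thebibliography}
\end{document}
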